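# Winding angles and two spiral phases of two-dimensional oriented polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study oriented self-avoiding walks on the square lattice with weights $\omega_p$ and $\omega_a$ for parallel and antiparallel contacts. The phase diagrams proposed so far contain one spiral phase. We prove that for large $\omega_a$ there are at least two. A loose spiral appears at $\omega_p=\omega_a+o(1/\omega_a)$. It freezes at a second transition, at a distance of exact order $1/\omega_a$ from the first, beyond which the free energy equals $\ln\omega_p$. Deep in the frozen phase, the winding angle of an $N$-step walk has three peaks, close to $0$ and $\pm\pi\sqrt N$, and its variance is close to $\pi^2N/2$. We also prove, at every temperature, that there is no spiral phase for $\omega_p<\omega_a$.

## I. Introduction and summary

An oriented polymer can be modeled by a directed sequence of bonds forming a self-avoiding walk on the square lattice [1,2]. Two bonds on opposite sides of a plaquette form a contact. The contact has weight $\omega_p>0$ if they point the same way, and $\omega_a>0$ otherwise. Bennett-Wood *et al.* [2] proposed a phase diagram with a swollen, a collapsed and a spiral phase, the last having a positive density of parallel contacts.

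Prellberg and Drossel [3] predicted the coefficient $C$ in the variance $C\ln N$ of the winding angle over most of this diagram, with $C=\infty$ in the spiral phase. They assumed a single transition on each line of constant $\omega_a$. Like Trovato and Seno [4], they placed the collapsed-to-spiral transition at $\omega_p=\omega_a$. They argued that it is continuous and that the spiral has entropy, whereas Barkema and Flesia [5] had treated the spiral as tightly wound. Simulations [6] supported the phase diagram of [3], and a logarithmic winding law has since been proved for percolation interfaces [7].

Little has been proved about the spiral. For $\omega_a=1$, it is shown in [2] that the free energy is constant for $\omega_p\le1$. For $\omega_p>1$ it lies between $\ln\omega_p$ and $\ln\omega_p+\ln\mu$, where $\mu$ is the connective constant.

Let $Z_N$ be the partition function, and put
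$$f(\omega_a,\omega_p)=\limsup_{N\to\infty}N^{-1}\ln Z_N,\qquad f_0(\omega_a)=f(\omega_a,\omega_a).$$
For given $\omega_a$ we define the spiral threshold and the freezing threshold,
$$\omega_s=\sup\{\omega_p:f=f_0\},\qquad \omega_f=\inf\{\omega_p:f=\ln\omega_p\}.$$
In this paper we prove the following four statements.

**(A)** *For all $0<\omega_p\le\omega_a$ we have $f=f_0$.*

**(B)** *There is an absolute constant $A$ such that, whenever $\omega_p\ge\max(A,\ \omega_a+A/\omega_p)$,*
$$Z_N=\omega_p^N\,e^{-\Theta(\sqrt N)}.\tag{1}$$

**(C)** *Let $\theta$ be the winding angle around the starting point. Fix $\omega_a$ and $0<\epsilon<1$. For every sufficiently large $\omega_p$, the probabilities that $\theta/\sqrt N$ lies within $\epsilon$ of $-\pi$, $0$, $\pi$ tend to $\frac14,\frac12,\frac14$ as $N\to\infty$, and*
$$\limsup_{N\to\infty}\left|\langle\theta^2\rangle/N-\pi^2/2\right|\le\epsilon.\tag{2}$$

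**(D)** *As $\omega_a=\omega\to\infty$,*
$$f_0=\ln\omega+\left(\frac2\pi+o(1)\right)\omega^{-2},\tag{3}$$
$$\omega\le\omega_s\le\omega+\frac{o(1)}{\omega},\qquad \omega+\frac{1-o(1)}{\omega}\le\omega_f\le\omega+\frac A\omega.\tag{4}$$
*For large $\omega$, the free energy is nonanalytic at both thresholds. Between them, the density of parallel contacts lies strictly between $0$ and $1$.*

The scenario of a single transition therefore fails at large $\omega_a$. The entropic spiral of [3] and the tight spiral of [5] both occur, as different phases.

The mechanism is simple. Strong bond contacts align the chain in straight strands, as seen in transfer matrix calculations [8]. The cheapest local excitation is a pair of facing hairpins, familiar from the work of Gujrati and Goldstein on stiff polymers [9]. It requires antiparallel strands. A crystal of parallel strands has no local excitations and freezes, much as the ferroelectric KDP model does [10].

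The paper is organized as follows. Section II proves (A) and introduces defect clusters. Section III treats the frozen spiral and proves (B) and (C). Section IV proves (D), and Sec. V discusses what remains open. Throughout, $N$ is large, and $c$ denotes a positive constant that may change from line to line.

## II. General properties of oriented walks

### A. The partition function

We write $Z_N=\sum_\gamma\omega_a^{m_a}\omega_p^{m_p}$. The sum runs over self-avoiding walks $\gamma=(\gamma_0,\dots,\gamma_N)$ from the origin, and $m_a,m_p$ count antiparallel and parallel contacts.

Each row of plaquettes is crossed by vertical bonds, and each column by horizontal bonds. A *run* is a maximal set of bonds at consecutive positions in a row or column. A *stack* is a maximal such set of equally directed bonds. The numbers of runs and stacks are
$$D=N-m_a-m_p,\qquad S=N-m_p.$$
With $t=1/\omega_p$ and $q=\omega_a/\omega_p$, we have
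$$Z_N=\omega_p^N\sum_\gamma t^Dq^{m_a}=\omega_p^N\sum_\gamma t^S\omega_a^{m_a}.\tag{5}$$

Every row and column spanned by the walk contains a run, so $D\ge2\sqrt N-2$. The tight square spiral has $m_a=1$ and at most two stacks per row or column. Hence $f\ge\ln\omega_p$, and for $\omega_p\geq 1$,
$$Z_N\ge c\,\omega_p^{N-4\sqrt N}.\tag{6}$$

The function $f$ is convex in $\ln\omega_p$. Its slope, taken one-sided if necessary, is the density of parallel contacts and lies in $[0,1]$. In particular, $f=\ln\omega_p$ for all $\omega_p\ge\omega_f$.

### B. Parallel contacts for $\omega_p\le\omega_a$

We first show that on the line $\omega_p=\omega_a=\omega$,
$$\langle m_p\rangle\le c(\omega)\,N/\sqrt{\ln N}.\tag{7}$$

Number the bonds along the walk, and consider a parallel contact $(i,j)$ with $i<j$. Close the part of the walk between the midpoints of these bonds by a segment across their plaquette. The resulting Jordan curve separates the earlier part of the walk from the later part. This has two consequences.

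First, the curve encloses an end point. So only $O(N^{2/3})$ parallel contacts have $j-i\le N^{1/3}$.

Second, there is no contact $(k,l)$ with $k<i<j<l$. The parallel contacts can therefore be listed as $(i_r,j_r)$, $1\le r\le m_p$, with both coordinates nondecreasing.

For $2\le u\le N^{1/6}$, let $G_u$ be the set of $r\le m_p-u$ such that
$$i_r<i_{r+u}<j_r<j_{r+u}.$$
The outer inequalities always hold, since a bond has at most two contacts. If the middle one fails, then $j_r-i_r\le i_{r+u}-i_r$. As $\sum_r(i_{r+u}-i_r)\le uN$, this happens for $O(uN^{2/3})$ values of $r$. Thus
$$|G_u|\ge M:=\max(0,\ m_p-cN^{5/6}).$$
Put $\sigma_r=i_r+j_r$. Since $\sum_r(\sigma_{r+u}-\sigma_r)\le2uN$, the Cauchy–Schwarz inequality gives
$$\sum_{r\in G_u}\frac1{\sigma_{r+u}-\sigma_r}\ge\frac{M^2}{2uN}.\tag{8}$$

Let $\gamma^r$ be obtained by replacing bonds $i_r,j_r$ with the other two sides of their plaquette and reversing the part between them. This is the 2-opt move [11]. The new bonds again form a parallel contact $(i_r,j_r)$. The move is therefore an involution on walks with a marked parallel contact, and it changes $m_a+m_p$ by at most two.

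Define
$$\psi_\gamma(j)=\sum_{\text{contacts }(k,l):\ k<j<l}\frac1{l-k}.$$
Then $\sum_j\psi_\gamma(j)\le N$, so $\sum_r\psi_\gamma(j_r)\le2N$. For $r\in G_u$, the contact $(i_{r+u},j_{r+u})$ becomes the contact $(\sigma_r-i_{r+u},j_{r+u})$ of $\gamma^r$. It contributes $1/(\sigma_{r+u}-\sigma_r)$ to $\psi_{\gamma^r}(j_r)$. Summing Eq. (8) over $u$ and using the involution, we obtain
$$\frac{\langle M^2\rangle}{2N}\sum_{2\le u\le N^{1/6}}\frac1u\le\Big\langle\sum_r\psi_{\gamma^r}(j_r)\Big\rangle\le2N\max(\omega^2,\omega^{-2}).$$
This proves Eq. (7).

For $q\le1$, Jensen's inequality now gives
$$1\ge \frac{Z_N(\omega_a,\omega_p)}{Z_N(\omega_a,\omega_a)}\ge q^{\langle m_p\rangle}=e^{-o(N)},$$
and (A) follows.

### C. Defect clusters

A plaquette is *empty* if it has no bond. It is *vertical* or *horizontal* if its bonds are exactly its two vertical or its two horizontal sides. All other plaquettes are *defective*. A site is *regular* if its four plaquettes are all empty, all vertical, or all horizontal. We call two sites *neighbors* if they share a plaquette, so that regular neighbors have the same type.

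The corners and end points of the walk are irregular. Every irregular site other than an end point touches a defective plaquette. Indeed, a corner always touches one, and a vacant or straight site that touches none is regular.

A *cluster* $K$ is a component of the irregular sites under the neighbor relation, together with the bonds on the plaquettes that touch it. Call a side of a bond *exposed* if the bond has no contact on that side. Every run has two exposed sides, and exposed sides occur exactly in the defective plaquettes. Let $D(K)$ be half the number of exposed sides in the plaquettes of $K$. Then
$$D=\sum_KD(K),\qquad |K|\le8D(K)+2.\tag{9}$$

We will use the following boundary lemma [12]. If a finite set $K$ is connected under the neighbor relation, and $U$ is a nearest-neighbor component of its complement, then the sites of $U$ that neighbor $K$ form a connected set. For a cluster, these sites are regular and hence of one type. We can *isolate* $K$ by filling each $U$ with the pure pattern of its type.

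Let $K$ contain no end point. If its exterior is of the empty type, the walk cannot enter the exterior. Then $K$ surrounds the whole walk, and $|K|\ge\sqrt N$.

Suppose instead that the exterior is vertical, and isolate $K$. Every site then has degree zero or two, so there must be both a missing vertical bond and a horizontal bond. Each row with a missing vertical bond has at least two exposed sides, and so does each column with a horizontal bond. If $D(K)<3$, there is just one such row and one such column. The degree condition then forces the two vertical sides of their common plaquette to be replaced by its horizontal sides. We call this cluster, or its rotation by $90^\circ$, a *flip*. Flips have $D(K)=2$, and all other clusters without end points have $D(K)\ge3$.

At most $c^k$ clusters of $k$ sites contain a given site. This remains true if we also record the directed bonds within distance two of the cluster. By Eq. (9), for fixed $B\ge1$ and small $t$, the clusters without end points satisfy
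$$\sum_{K\ni x}t^{D(K)}\le c_0t^2,\qquad\sum_{K\ni x,\ \text{not a flip}}B^{|K|}t^{D(K)}\le c_Bt^3,\tag{10}$$
where $c_0$ is absolute. The corresponding sums over clusters with end points are bounded.

Finally, we need a counting rule. Suppose that each object in a finite family is identified by a sequence of questions, each determined by the previous answers. Give every answer a weight, and every object the product of the weights of its answers. If the weights of the possible answers always sum to at most $M\ge1$, then the objects requiring at most $n$ questions have total weight at most $M^n$. This follows by induction on $n$.

## III. The frozen spiral and its winding angle distribution

### A. The free energy

We show that for small $t$ and $q\le1-32c_0t^2$,
$$\sum_\gamma t^Dq^{m_a}\le cN^4.\tag{11}$$

Call a regular site a *seam site* if it touches an antiparallel contact, and *perfect* otherwise. The sites before and after a seam site along the walk are either seam sites or irregular. Seam sites therefore form straight *seams*, with a cluster at each end.

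A perfect site is surrounded by vacuum or by one of four uniformly directed patterns, and neighboring perfect sites agree. Hence a component $\Gamma$ of the imperfect sites can be isolated as in Sec. II C, now with directed patterns.

Suppose that $\Gamma$ contains no end point and has an exterior of upward bonds. After isolation, every site has equal inflow and outflow. The net upward flux is then the same through all rows of a large rectangle, and it is maximal in the bottom row. So all vertical bonds are present and point upward, which is impossible.

Thus every component either contains an end point or has an empty exterior. There is at most one component of the second kind, since it must both touch the walk and surround all of it. There are consequently at most three components, and each contains a cluster.

We now identify $\gamma$ by questions. A cluster is always revealed together with the directed bonds within distance two, and has weight $t^{D(K)}$. We begin by revealing the clusters of the end points and one cluster in the remaining component, if there is one. Including their positions, these have total weight at most $cN^4$.

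We then repeatedly choose the first known but unprocessed seam site, in some fixed order. We ask for all new clusters containing one of its eight neighbors, and give the answer an extra factor $q^{1/4}$. A seam site becomes known when it neighbors a revealed cluster, or when it is next to a processed site along its seam. By Eq. (10), the answers to each question have total weight at most
$$q^{1/4}\exp(8c_0t^2)\le1.$$

This procedure passes from each cluster to all neighboring seams, and from each seam to all neighboring clusters. It also passes between neighboring seams: following them side by side until one ends, we reach a cluster that neighbors both. So every cluster is revealed. The clusters contain all corners and both ends, and therefore determine the walk.

There are at most $4m_a$ seam sites, so the weight assigned to $\gamma$ is at least $t^Dq^{m_a}$. The counting rule gives Eq. (11).

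The hypothesis of (B) says that $t\le1/A$ and $q\le1-At^2$. For large $A$, Eq. (11) applies with $2t$ in place of $t$. Since $D\ge2\sqrt N-2$, we get
$$Z_N\le cN^4\,4^{-\sqrt N}\omega_p^N.\tag{12}$$
Together with Eq. (6), this proves (B).

### B. The winding angle

Put $R=\sqrt N$ and fix a small $\delta>0$. For the given $\omega_a$, choose a value $\omega_*$ of $\omega_p$ to which (B) applies. For $\omega_p>\omega_*$, Eqs. (5), (6) and (12) give
$$\mathrm{Prob}\big[S>(4+\delta^4)R\big]\le cN^4(\omega_*/\omega_p)^{(4+\delta^4)R}\,\omega_p^{4R}\le e^{-R},\tag{13}$$
where the last inequality holds once $\omega_p$ is large enough. We may therefore assume that $S\le(4+\delta^4)R$. The rest of the argument is geometric, and the constants in the error terms are absolute.

For a point $z$ off the walk, let $2\pi w(z)$ be the total change of $\arg(\gamma-z)$ along the walk. The function $w$ vanishes at infinity and jumps by $\pm1$ across a bond, according to the direction of the bond. Elsewhere it varies as
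$$\frac1{2\pi}\arg\frac{\gamma_N-z}{\gamma_0-z},$$
whose total variation along a straight line is at most one. We evaluate $w$ at plaquette centers. Along a row or column, it is within one of the signed number of bonds crossed.

Let $\theta'$ be the winding angle of the reversed walk. Letting $z$ approach the ends, we see that plaquettes at the two ends have $|w|=|\theta|/2\pi+O(1)$ and $|w|=|\theta'|/2\pi+O(1)$.

*Rows and columns.* The net flux through a row or column is $0$ or $\pm1$. If it has fewer than two stacks, it therefore has at most one bond, and $|w|\le2$ on it. Call the other rows and columns *active*, and let their numbers be $a$ and $b$.

Assign to each site of the walk the plaquette to its upper right. At most $ab$ of these plaquettes lie in both an active row and an active column. Each remaining site has a bond next to a plaquette with $|w|=O(1)$, and a stack contains only $O(1)$ such bonds. Hence
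$$N\le ab+O(R),\qquad 2(a+b)\le S\le(4+\delta^4)R.$$
It follows that $a,b=R+O(\delta^2R)$. It also follows that the rows and columns with three or more stacks contain only $O(\delta^4R)$ stacks in total.

Define the *depth* of a plaquette as the smallest of four numbers: the numbers of active rows above and below it, and of active columns to its left and right. Moving to the nearest inactive row or column shows that
$$|w|\le\text{depth}+4.\tag{14}$$
In particular, every stack has $O(R)$ bonds.

Call a row or column *good* if it has exactly two stacks. These have opposite directions, and their lengths differ by at most one. Along a good line, $|w|$ thus rises, stays level, and falls, up to a bounded error. The good lines contain $N-O(\delta^4N)$ bonds.

If the $y$th active row is good, Eq. (14) bounds its number of bonds by $2\min(y,a-y)+O(1)$, and similarly for columns. These bounds sum to at most
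$$\tfrac12(a^2+b^2)+O(R)=N+O(\delta^2N).$$
So all but $O(\delta R)$ active lines are *full*, meaning that they are good and attain their bound to within $\delta R$. A full row with $y=a/2+O(\delta R)$, together with Eq. (14), shows that
$$\max|w|=R/2+O(\delta R).\tag{15}$$

*Location of the ends.* Join the ends by a cut made of a bounded number of straight segments. The walk and the cut form a closed curve, whose integer winding number differs from $w$ by $O(1)$. Every level line of this winding number must meet the cut, because the walk contains no closed curve. Along any such cut, $|w|$ therefore comes within $O(1)$ both of zero and of its maximum.

First, let the cut leave each end in the direction that realizes its depth, and join the two rays far outside the walk. By Eqs. (14) and (15), one end has depth $R/2-O(\delta R)$. So does a plaquette where $|w|$ is maximal. All rows and columns within distance $R/4$ of that plaquette are active, so this end lies within distance $O(\delta R)$ of it. We call it the inner end. It has $|w|=R/2+O(\delta R)$.

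Now suppose that $|w|=r$ at the other end, where $r$ exceeds a large multiple of $\delta R$. All columns within distance $r-O(1)$ of this end are active. There is thus a good column within distance $O(\delta R)$ of it. By Eq. (14), this column has at least $r-O(\delta R)$ active columns on either side.

Choose also a full row within distance $O(\delta R)$ of the inner end. Its two stacks have length $R/2-O(\delta R)$, so they cover all but $O(\delta R)$ active columns. Consequently $|w|\ge r-O(\delta R)$ where this row meets the chosen column. Take the cut that follows this row and this column, with short segments to the two ends. By the shape of $|w|$ on good lines, $|w|\ge r-O(\delta R)$ along the whole cut. This is a contradiction, so $r=O(\delta R)$.

We have shown that one of $|\theta|,|\theta'|$ is $\pi R+O(\delta R)$ and the other is $O(\delta R)$. Reversing the walk preserves its weight and exchanges $\theta$ and $\theta'$. Reflection preserves the weight and changes their signs. For small enough $\delta$, this gives the probabilities in (C). Equation (2) follows as well, because $|\theta|\le\pi N$ and the exceptional walks obey Eq. (13).

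## IV. Strong attraction, and the phase diagram

In this section $\omega_a=\omega$ is large, and we put $t=1/\omega$.

### A. Counting flips

Consider flips between $L$ vertical strands. Reading them from bottom to top gives a word in letters $e_1,\dots,e_{L-1}$, where $e_j$ is a flip between strands $j$ and $j+1$. A word determines a number $\ell$ of closed loops and a *diagram*, which is a planar pairing of the $2L$ ends. In the Temperley–Lieb algebra with loop weight $s$, the diagrams form a basis, and a word equals $s^\ell$ times its diagram.

We use the spin-chain representation [13], written with fermions $c_j$ and $\hat n_j=c_j^\dagger c_j$:
$$e_j=c_j^\dagger c_{j+1}+c_{j+1}^\dagger c_j+\zeta\,\hat n_j(1-\hat n_{j+1})+\zeta^{-1}\hat n_{j+1}(1-\hat n_j),\qquad s=\zeta+\zeta^{-1}.$$
This representation is faithful for every $\zeta\neq0$ [14]. Put $E=\sum_je_j$.

For $0<s<1$ we have $|\zeta|=1$. The Hermitian part of $E$ is a hopping term, with one-particle energies $2\cos[\pi j/(L+1)]$, plus a term of norm at most $sL/2$. It is therefore at most $2(L+1)/\pi+sL/2$. By faithfulness, the linear functional that equals one on every diagram is bounded by $c_{L,s}$ times the operator norm. Applying it to $e^{\tau E}$, with $\tau>0$, gives
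$$\sum_{n\geq0}\frac{\tau^n}{n!}\sum_{\text{words of length }n}s^\ell\le c_{L,s}\exp\left[\tau\left(\frac{2(L+1)}\pi+\frac{sL}2\right)\right].\tag{16}$$

For a lower bound, take $s=0$ and $\zeta=i$. Then $e_j=a_jb_j$, with
$$a_j=c_j^\dagger-ic_{j+1}^\dagger,\qquad b_j=ic_j+c_{j+1}.$$
The anticommutator $\{b_j,a_l\}$ is one if $|j-l|=1$ and zero otherwise. Hence $[E,a_j]=a_{j-1}+a_{j+1}$, where $a_0=a_L=0$. On the $k$-particle space, $E$ thus has the eigenvalue
$$\lambda=\sum_{j=1}^k2\cos(\pi j/L).$$

Let $k\ge1$ and $d=L-2k\ge3$. Call a line joining the bottom to the top a *through line*. A diagram with fewer than $d$ through lines can be written as a loop-free product containing the factor $e_1e_3\cdots e_{2k+1}$, by inserting zigzags into its lines. This factor contains $k+1$ annihilation operators on disjoint sites, so it vanishes on the $k$-particle space. Words with loops vanish too.

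Let $W_n$ count the loop-free words of length $n$ with at least $d$ through lines. Expanding $E^n$ on the $k$-particle space, and using that there are finitely many diagrams, we obtain
$$W_n\ge c_L\lambda^n.\tag{17}$$

### B. The free energy on the line $\omega_p=\omega_a$

Here $Z_N=\omega^N\sum_\gamma t^D$. Undo all flip clusters of $\gamma$, and call the resulting undirected configuration its *skeleton* $X$. It has $N$ bonds and occupies the same sites as $\gamma$. Its clusters are the remaining clusters of $\gamma$. We first sum over the flips for fixed $X$.

Fix $s,L,\tau$, and tile the plane by cells with $L$ columns and $h=\lfloor\tau/t^2\rfloor$ rows of plaquettes. This tiling is used for flips of vertical strands. Its rotation by $90^\circ$ is used in the same way for horizontal strands. A cell is *clean* if all its plaquettes are vertical in $X$. Flips in the first column of a cell are called *border flips*.

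The other flips of a clean cell $Q$ form a word on $L$ strands, with $\ell_Q$ loops. Since $\gamma$ has no loops, each of these must lose a bond to a border flip. Thus $\sum_Q\ell_Q$ is at most twice the number of border flips. We can only increase the weight by inserting a factor $s^{-2}$ for every border flip and a factor $s^{\ell_Q}$ for every clean cell. We then sum over the cells independently.

A word of length $n$ has at most $\binom{h+n-1}{n}$ placements in a clean cell, and
$$t^{2n}\binom{h+n-1}{n}\to\frac{\tau^n}{n!}\qquad(t\to0).$$
All placements of $n$ non-border flips together weigh at most $(L\tau)^n/n!$. By dominated convergence, the limiting contribution of a clean cell is at most $e^{\tau/s^2}$ times the right side of Eq. (16).

Given $\epsilon>0$, choose $s$ small, then $L$ large, and then $\tau$ large. For small $t$, each clean cell contributes at most $\exp[(2/\pi+\epsilon)t^2Lh]$. The clean cells of both tilings contain at most $N$ plaquettes in total.

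A cell that contains a vertical plaquette but is not clean must touch an irregular site of $X$. It contributes at most $e^{L\tau/s^2}$. A site touches at most eight cells of the two tilings. With $B=e^{8L\tau/s^2}$, we therefore have
$$\sum_\gamma t^D\le e^{(2/\pi+\epsilon)t^2N}\sum_X\ \prod_{K\subset X}B^{|K|}t^{D(K)}.\tag{18}$$

To sum over $X$, reveal the clusters of the end points, with total weight at most $c_BN^2$. Then process the known occupied sites one at a time. At each site, ask for all new clusters containing one of its four nearest neighbors. The answer determines the plaquettes around those four sites, since a regular site is determined by any one of its plaquettes.

The occupied sites are connected, and every cluster contains one of them. So $N+1$ questions reveal $X$ and all its clusters. By Eq. (10), the last sum in Eq. (18) is at most $c_BN^2\exp[4c_Bt^3(N+1)]$. Letting $N\to\infty$, then $t\to0$, and then $\epsilon\to0$, we find
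$$f_0\le\ln\omega+\left(\frac2\pi+o(1)\right)t^2.\tag{19}$$

### C. Loose spirals

Now let $\omega_p=\omega+g/\omega=\omega(1+gt^2)$, with $0\le g<1$. Fix $L$ and $k$ as in Sec. IV A. Take a large height $h$, and put $n=\lfloor\lambda t^2h\rfloor$. By Eq. (17), some diagram with at least $d$ through lines is represented by at least $c_L\lambda^n$ loop-free words of length $n$.

We realize each such word in a strip of $L$ vertical strands of height $h$. The flips are placed in distinct, nonadjacent rows, avoiding the first and last rows. There are $\binom{h-n-1}{n}$ placements. We form two separate slabs, each consisting of $J$ independently chosen strips side by side.

The lines can be joined into one walk outside the slabs. As long as a strip has an arc with both ends on top, join an end of such an arc to an adjacent free end of a different line in that strip. This creates no loop and removes one arc. Do the same at the bottom, so that only through lines remain.

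Number the through lines of each slab outward from the gap between the slabs. At the top, join equally numbered lines by nested paths. At the bottom, join line $j$ of the second slab to line $j+1$ of the first. We obtain a spiral that climbs all through lines of the first slab and descends those of the second.

The added paths have length bounded in terms of $L$ and $J$. By attaching a bounded tail, we obtain every large length $N=2JLh+O(1)$.

Without flips, a slab has $(JL-1)h$ contacts, and each flip lowers this number by at most two. A row of a strip with no flip has net flux at least $d$ in one direction. At most $k$ of its bonds point the other way, so it has at least $L-1-2k=d-1$ parallel contacts. Consequently
$$Z_N\ge\omega^{2(JL-1)h}\left[c_L(\lambda t^2)^n\binom{h-n-1}{n}(1+gt^2)^{(d-1)(h-n)}\right]^{2J}.$$
Let $h\to\infty$, using Stirling's formula, and then let $J\to\infty$. This gives
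$$\liminf_{N\to\infty}\frac{\ln Z_N}{N}\ge\ln\omega+\frac{\lambda+g(d-1)}L\,t^2-O_L(t^4).$$

As $L\to\infty$ with $k/L\to r\in(0,\frac12]$, the coefficient of $t^2$ tends to $(2/\pi)\sin\pi r+g(1-2r)$. Choosing $\cos\pi r=g$, we arrive at
$$\liminf_{\omega\to\infty}\omega^2\big[f(\omega,\omega+g/\omega)-\ln\omega\big]\ge\Phi(g):=\frac2\pi\left(\sqrt{1-g^2}+g\arcsin g\right).\tag{20}$$

### D. The two transitions

Equation (19) and the case $g=0$ of Eq. (20) prove Eq. (3).

We have $\Phi(0)=2/\pi$, $\Phi(1)=1$, and $0<\Phi'(g)<1$ for $0<g<1$. Hence
$$\Phi(g)>\max(2/\pi,\ g)\qquad(0<g<1).$$
For each such $g$ and all sufficiently large $\omega$, the free energy at $\omega_p=\omega+g/\omega$ therefore exceeds both $f_0$ and $\ln\omega_p$. This means that
$$\omega_s<\omega+g/\omega<\omega_f.$$
Taking $g$ close to $0$ and close to $1$, and using (B), we obtain Eq. (4).

By (A), $f$ is constant on all of $(0,\omega_s]$, and it is larger beyond $\omega_s$. It equals $\ln\omega_p$ on $[\omega_f,\infty)$ and exceeds $\ln\omega_p$ below $\omega_f$. Both thresholds are thus points of nonanalyticity. Between them, convexity forces the slope with respect to $\ln\omega_p$ to lie strictly between $0$ and $1$. This completes the proof of (D).

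## V. Summary and discussion

We have shown that an oriented polymer with strong bond contacts undergoes at least two transitions as $\omega_p$ increases. The first lies on the line $\omega_p=\omega_a$ predicted in [3,4], up to an error that is negligible compared with the distance to the second. Beyond the second, the spiral has no entropy per monomer and its free energy is known exactly. For large $\omega_p$, the prediction $C=\infty$ of [3] is sharpened to a variance proportional to $N$ and a three-peaked distribution. The central peak consists of the walks that start on the outside of the spiral.

Three questions remain open. First, we have not proved that $\omega_s=\omega_a$ exactly at a fixed temperature, nor determined the order of either transition. Second, our winding law covers neither the loose spiral nor the frozen phase close to $\omega_f$. Finally, we do not know how far the loose spiral extends toward the $\theta$-point. The scale $1/\omega_a$ in Eq. (4) comes from the alignment produced by bond contacts, and it may be different when contacts are counted between sites.
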